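\documentclass{amsart}
\usepackage{amssymb, mathtools, enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\algebra}[1]{\mathfrak{#1}}
\newcommand{\RRA}{\mathsf{RRA}}
\newcommand{\Cm}{\mathfrak{Cm}}
\newcommand{\lab}[1]{\mathsf{#1}}
\DeclareMathOperator{\kind}{kind}
\DeclareMathOperator{\Col}{Col}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[No Finite-Variable Axiomatisation]{The Representable Relation Algebras Have No Finite-Variable Axiomatisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the class of representable relation algebras cannot be axiomatised by any set of first-order sentences using only finitely many variables. This solves Problem~1 of Hirsch and Hodkinson's \emph{Relation Algebras by Games}. For each $k$ we construct two countable, locally finite, integral relation algebras, exactly one of which is representable, that satisfy the same $k$-variable sentences. The two algebras remain indistinguishable when infinite conjunctions and disjunctions are allowed.
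\end{abstract}

\maketitle

\section{Introduction}

Given some operations on functions or on relations, a basic problem is to describe the abstract algebras that can be represented using those operations. For partial functions, the descriptions are often as good as could be hoped. With composition, intersection, domain and range, finitely many equations suffice \cite{JS}, and the same is true once antidomain is added \cite{HJM}. McLean and Mikul\'as proved that in these signatures finite representable algebras also have finite representations \cite{MM}.

For binary relations with Tarski's operations, the limits of what can be done have been harder to locate. The class $\RRA$ of representable relation algebras is a variety \cite{Tarski}, but Monk proved that it is not finitely axiomatisable \cite{Monk} and J\'onsson proved that every \emph{equational} axiomatisation uses infinitely many variables \cite{Jonsson}. These results leave room for an axiomatisation by first-order sentences that reuse a fixed finite stock of variables. Whether one exists is the first problem in the list that closes Hirsch and Hodkinson's monograph \cite[p.~625]{HH}.

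We prove that no such axiomatisation exists. For each $k$ we build a representable relation algebra and a nonrepresentable one that agree on all $k$-variable sentences, infinitary ones included (Theorem~\ref{main}).

The two algebras differ by a parity twist, as in the graphs of Cai, F\"urer and Immerman \cite{CFI}. The difficulty is that a variable ranging over a relation algebra behaves as a set variable, and one set can normally record a choice in every part of such a construction at once. To prevent this, we place the parts at the nodes of a deep tree, in such a way that the points of each part accumulate on the parts below it. Any $k$ elements of the algebra colour the points with boundedly many colours, so at some node all the colours in use already occur below each child. We show that whatever has been recorded at that node is then invisible, and so the twist can be hidden there.

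Besides the parity twist, we borrow two methods. The spaces of points are projective Fra\"iss\'e limits, in the sense of Irwin and Solecki \cite{IS} (see also \cite{Kubis}). To turn these spaces into relation algebras we use the clique-forcing device of the rainbow construction \cite{Hirsch, HH}. All the facts we need about them are proved below.

\section{Algebras of Binary Relations}

This section fixes our terminology and reviews what is known about the problem.

\begin{definition}
A \defn{relation algebra} is an algebra of the signature $\{+, \cdot, -, 0, 1, 1', \breve{\ }, ;\}$ satisfying Tarski's axioms, which are finitely many equations in three variables (see \cite{HH}). It is \defn{integral} if $1'$ is an atom. It is \defn{representable} if it embeds in the algebra of all subsets of some equivalence relation, equipped with the Boolean operations, the identity relation, converse and composition.
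\end{definition}

\begin{definition}
A \defn{$k$-variable formula} is one in which every variable, free or bound, is among $x_1, \ldots, x_k$. Variables may be requantified and terms may have any depth. We write $\algebra{A} \equiv^k \algebra{B}$ if $\algebra{A}$ and $\algebra{B}$ satisfy the same $k$-variable sentences, where we allow conjunctions and disjunctions of arbitrary sets of formulas.
\end{definition}

J\'onsson's theorem \cite[Theorem~3.5.6]{Jonsson} rests on finite nonrepresentable algebras whose $k$-generated subalgebras are representable. This does not address formulas with reused variables, which are much more expressive than equations. Two variables are already enough to specify the cardinality of a finite relation algebra \cite{EH1}.

The closest earlier result is that of Egrot and Hirsch \cite{EH1}, who proved that $\RRA$ has no axiomatisation of bounded quantifier depth. In \cite{EH2} the same authors found a flaw in the approach to the finite-variable problem suggested in \cite{HH}, and repaired it. The repaired approach calls for nonisomorphic finite digraphs that are indistinguishable in a set-colouring game. In \cite{EH3} they showed that, for three or more colours, such digraphs would refute the degree-associated reconstruction conjecture. They also showed that two colours can distinguish pairs of Cai--F\"urer--Immerman graphs.

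We avoid these obstacles by working with infinite algebras, obtained from inverse limits of finite structures.

\section{Frames, Models and Covers}

Here we introduce the finite structures from which our algebras are built and show that they can be amalgamated.

For the rest of the paper, fix $k \geq 3$ and put
\[c = 2^{8k}, \qquad n = c + 1, \qquad [n] = \{1, \ldots, n\}.\]
A \defn{node} is a word of length at most $c$ over the alphabet $\mathbb{Z}_4$. Nodes of length $c$ are \defn{leaves}, and $V$ is the set of the other nodes. Let $E$ be the set of two-element subsets of $V$. A \defn{span} is one of the four sets $\{j, j+1\} \subseteq \mathbb{Z}_4$. Each element of $\mathbb{Z}_4$ lies in exactly two spans.

\begin{definition}
Each leaf is a \defn{kind}, said to be at that leaf. The kinds at a node $v \in V$ are the following, and each has a span.
\begin{itemize}
\item There is one \defn{plain} kind for each of the four spans.
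\item There is a \defn{left} kind $(v, \pi)$, of span $\{0,1\}$, for each family $\pi = (\pi_e)_{v \in e \in E}$ of permutations of $[n]$.
\item There are \defn{right} kinds $(v, *)$ and $(v, e, i, a)$, of span $\{2,3\}$, for $v \in e \in E$ and $i, a \in [n]$.
\end{itemize}
A kind is \defn{under} a node $u$ if it is at a node having $u$ as a prefix (possibly at $u$ itself). We order the kinds by putting $\kappa \leq \kappa'$ if $\kappa = \kappa'$, or if $\kappa'$ is at some $v \in V$ and one of the following holds:
\begin{itemize}
\item $\kappa$ is the plain kind at $v$ with the same span as $\kappa'$;
\item $\kappa$ is under $vi$ for some $i$ in the span of $\kappa'$.
\end{itemize}
We write $L(\kappa)$ for the nonempty set of leaves that are $\leq \kappa$.
\end{definition}

\begin{definition}
An ordered pair $(\kappa, \mu)$ of kinds is
\begin{itemize}
\item \defn{admissible} if neither of $L(\kappa)$ and $L(\mu)$ contains the other,
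\item \defn{critical} if $\kappa$ is a left kind and $\mu$ is a right kind at the same node,
\item \defn{compulsory} if $L(\kappa) \cap L(\mu) = \emptyset$ and the pair is not critical.
\end{itemize}
\end{definition}

Critical pairs also have disjoint leaf sets, so critical and compulsory pairs are admissible. If two kinds at different nodes have intersecting leaf sets, then one node is a prefix of the other, and the kind at the longer node has the strictly smaller leaf set under inclusion. Hence
\begin{equation}\label{same-node}
\begin{gathered}
\text{an admissible pair that is not compulsory consists of}\\
\text{two kinds at the same node of $V$, with different spans.}
\end{gathered}
\end{equation}

\begin{definition}
The set $F$ of \defn{anchors} consists of a symbol $r$, a symbol $\tau_b$ for each right kind $b$, and the pairs $(e, i) \in E \times [n]$. It is partitioned into the \defn{sorts} $\{r\}$, $\{\tau_b\}$ and $\{e\} \times [n]$. For an anchor $y$, the set $H(y)$ consists of all compulsory pairs and all critical pairs, except that
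\begin{itemize}
\item $H(\tau_b)$ omits the pairs $((v, \pi), b)$,
\item $H((e, j))$ omits the pairs $((v, \pi), (v, e, i, a))$ with $\pi_e(a) = j$.
\end{itemize}
\end{definition}

\begin{lemma}\label{kinds}
\leavevmode
\begin{enumerate}[(i)]
\item The set of compulsory pairs and the sets $H(y)$ are closed downwards in the product order.
\item If $L(\kappa) \not\subseteq L(\mu)$, there is a least kind $\mu^\kappa \geq \mu$ such that $(\kappa, \mu^\kappa)$ is admissible. It is either $\mu$ or a plain kind at the node of $\kappa$.
\item If $\mu^\kappa$ is defined and $\kappa \leq \kappa'$, then $(\mu^\kappa)^{\kappa'} = \mu^{\kappa'}$.
\item If $\nu^\kappa$ is defined and $\mu \leq \nu$, then $\nu$ and $\mu^\kappa$ are comparable and their maximum is $\nu^\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A kind strictly above a left or right kind at $v$ is above every leaf under $v$. So no pair strictly above a critical pair has disjoint leaf sets. It follows that every pair strictly below a pair with disjoint leaf sets is compulsory.

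(ii) If $(\kappa, \mu)$ is admissible, take $\mu$. Otherwise $L(\mu) \subsetneq L(\kappa)$, so $\kappa$ is at some $v \in V$ and $\mu$ is under $vi$ for some $i$ in the span of $\kappa$. The leaf set of any $\mu' \geq \mu$ meets $L(\kappa)$. Therefore $(\kappa, \mu')$ is admissible exactly when $\mu'$ is at $v$ and has the other span containing $i$. The plain kind with that span is the least such $\mu'$.

(iii) This is immediate if $\mu^\kappa = \mu$, or if $\kappa'$ is at the same node as $\kappa$ and so has the same span. Otherwise $\kappa'$ is at a node $v'$, and both $\mu$ and $\mu^\kappa$ are under one node $v'i$ with $i$ in the span of $\kappa'$. The description in (ii) then gives the same kind on both sides.

(iv) If $\nu^\kappa = \nu$, then $\mu^\kappa \leq \nu$ by minimality. Otherwise $\nu$ is under a node $vi$ as in (ii). Then so is $\mu$, and $\mu^\kappa = \nu^\kappa \geq \nu$.
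\end{proof}

\begin{definition}
A \defn{frame} consists of disjoint sets $Y$ and $Z$ of \defn{points}, an assignment of a sort to each point of $Y$, and a set $C \subseteq Y \times Z \times Z$ of \defn{triples}. Maps between frames always send $Y$ to $Y$ and $Z$ to $Z$. A \defn{bounded morphism} is a surjection $f$ that preserves sorts and triples and has the following lifting property: a triple with $f(x)$ in some position is the image of a triple with $x$ in that position.
\end{definition}

\begin{definition}
A \defn{model} is a finite frame with $F \subseteq Y$, the anchors having their own sorts, together with an assignment of a kind to each point of $Z$. We apply the terminology for kinds to these points and their pairs. We require that every leaf is the kind of some point and that, for all $y \in Y$ and $z, w \in Z$,
\begin{itemize}
\item if $(y, z, w) \in C$, then $(z, w)$ is admissible,
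\item if $(z, w)$ is compulsory, then $(y, z, w) \in C$,
\item if $y \in F$, then $(y, z, w) \in C$ if and only if $(\kind z, \kind w) \in H(y)$.
\end{itemize}

The \defn{parity} of a left kind $(v, \pi)$ is the number of odd permutations in the family $\pi$, taken modulo $2$. Given $\delta \colon V \to \mathbb{Z}_2$, the \defn{$\delta$-kinds} are the left kinds $(v, \pi)$ of parity $\delta(v)$ and all kinds that are not left kinds. A \defn{$\delta$-model} is a model using only $\delta$-kinds.
\end{definition}

\begin{definition}
A map $f \colon D' \to D$ between models is a \defn{cover} if it satisfies the following conditions.
\begin{enumerate}
\item[(C0)] It fixes each anchor, preserves sorts and triples, and has $\kind f(z) \leq \kind z$ for all $z$.
\item[(C1)] It is surjective, and each point of $Z$ has a preimage of the same kind.
\item[(C2)] Each triple $(f(y'), z, w)$ is the image of a triple $(y', z', w')$ with $\kind z' = \kind z$ and $\kind w' = \kind w$.
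\item[(C3)] Each triple $(y, f(z'), w)$ is the image of a triple $(y', z', w')$ with $\kind w' = (\kind w)^{\kind z'}$. The same holds with the second and third positions interchanged.
\end{enumerate}
\end{definition}

The kind in (C3) is defined, because $(f(z'), w)$ is admissible and $\kind z' \geq \kind f(z')$. Covers are bounded morphisms, and by Lemma~\ref{kinds}(iii) a composite of covers is a cover. The two halves of (C3) will always have the same proof, so we only write out the first.

We will use the following construction twice. Let $D_1$ and $D_2$ be models. Suppose we are given finite sets $Y \supseteq F$ and $Z$, with sorts and kinds assigned and with every leaf occurring as a kind. Suppose also that we have maps $g_1, g_2$ from $Y \cup Z$ to $D_1, D_2$ that fix anchors, preserve sorts and satisfy $\kind g_j(z) \leq \kind z$. Declare $(y, z, w)$ to be a triple when
\begin{itemize}
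\item its images under $g_1$ and $g_2$ are triples,
\item $(z, w)$ is admissible, and
\item if $y \in F$, then $(\kind z, \kind w) \in H(y)$.
\end{itemize}
By Lemma~\ref{kinds}(i) this gives a model, which we call the \defn{induced model}. Both maps satisfy (C0).

\begin{proposition}\label{amalgamation}
Let $f_1 \colon D_1 \to D$ and $f_2 \colon D_2 \to D$ be covers of $\delta$-models. Then there are a $\delta$-model $G$ and covers $g_j \colon G \to D_j$ with $f_1 g_1 = f_2 g_2$.
\end{proposition}

\begin{proof}
Let $Y$ be the disjoint union of $F$ and the set of pairs $(y_1, y_2)$ with $f_1(y_1) = f_2(y_2)$. A pair has the common sort of its entries, and is never an anchor. Let $Z$ consist of the pairs $(z_1, z_2)$ such that $f_1(z_1) = f_2(z_2)$ and the kinds of $z_1$ and $z_2$ are comparable. Give each such pair the larger of the two kinds. Let $g_1$ and $g_2$ be the projections, extended by the identity on $F$, and let $G$ be the induced model. By symmetry it is enough to show that $g_1$ is a cover.

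For (C1), pair a point $x$ of $D_1$ with a preimage of $f_1(x)$ under $f_2$. If $x$ has a kind, choose this preimage to have the same kind as $f_1(x)$.

For (C2), let $y'$ have images $y_1$ and $y_2$, and let $(y_1, z_1, w_1)$ be a triple, with image $(y, z, w)$ in $D$. Lift the latter to a triple $(y_2, z_2, w_2)$ by (C2) for $f_2$. Then $(z_1, z_2)$ and $(w_1, w_2)$ have the same kinds as $z_1$ and $w_1$, and they form a triple with $y'$.

For (C3), let $(z_1, z_2)$ have kind $\kappa = \max(\kappa_1, \kappa_2)$, where $\kappa_j = \kind z_j$. Let $(y_1, z_1, w_1)$ be a triple, with image $(y, z, w)$ in $D$, and put $\nu = \kind w_1$ and $\mu = \kind w$. By (C3) for $f_2$ there is a triple $(y_2, z_2, w_2)$ over $(y, z, w)$ with $\kind w_2 = \mu^{\kappa_2}$. We claim that $(w_1, w_2)$ is a point of $G$ of kind $\nu^\kappa$. If $\kappa = \kappa_2$, this is Lemma~\ref{kinds}(iv). If $\kappa = \kappa_1$, then $(\kappa, \nu)$ is admissible, so parts (ii) and (iii) of that lemma give
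\[\mu^{\kappa_2} \leq \mu^{\kappa} \leq \nu = \nu^\kappa.\]
This proves the claim, and $((y_1, y_2), (z_1, z_2), (w_1, w_2))$ is the required triple.
\end{proof}

For a model $D$ and $v \in V$, write $D - v$ for the model obtained by deleting all points at $v$.

\begin{lemma}\label{deletion}
If $f \colon D' \to D$ is a cover and $D$ has no points at $v$, then the restriction of $f$ to $D' - v$ is a cover.
\end{lemma}

\begin{proof}
Each point of $Z$ supplied by (C1)--(C3) either has a kind occurring in $D$ or, in (C3), is at the node of the given point $z'$. So none of them is deleted.
\end{proof}

\section{Colourings of Generic Frames}

We now construct two infinite frames of opposite total parity and show that $c$ reusable colours cannot tell them apart.

Fix a set $P$ of $c$ colours. A \defn{colouring} of a frame is a map from its points to $P$.

\begin{definition}
Let $(D, \chi)$ be a coloured model. For a node $u$, let $\Col(u)$ be the set of colours of the points under $u$. A node $v \in V$ is \defn{frozen} if $\Col(vi) = \Col(v)$ for all $i \in \mathbb{Z}_4$.

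Two coloured $\delta$-models $(D_1, \chi_1)$ and $(D_2, \chi_2)$ are \defn{$\delta$-linked} if there are a $\delta$-model $G$ and covers $g_j \colon G \to D_j$ with $\chi_1 g_1 = \chi_2 g_2$.
\end{definition}

\begin{lemma}\label{frozen}
Every coloured model has a frozen node, and $\delta$-linked coloured models have the same frozen nodes. A node frozen for $\chi$ is frozen for $\theta\chi$, for any $\theta \colon P \to P$.
\end{lemma}

\begin{proof}
If no node were frozen, we could descend from the empty word to a leaf, losing at least one colour from $\Col$ at each of the $c$ steps. That is impossible, as there is a point at every leaf. By (C0) and (C1), pulling a colouring back along a cover changes none of the sets $\Col(u)$, which gives the second assertion. The third is immediate.
\end{proof}

The next proposition is the central step. It says that the points at a frozen node can be absorbed into the nodes below it.

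\begin{proposition}\label{absorption}
If $v$ is frozen in a coloured $\delta$-model $(D, \chi)$, then $(D, \chi)$ is $\delta$-linked to $D - v$ with the restricted colouring.
\end{proposition}

\begin{proof}
Put $D_1 = D$ and $D_2 = D - v$. For each point $z$ under $v$ and each $i \in \mathbb{Z}_4$, choose a point $z[i]$ under $vi$ with the same colour as $z$. It belongs to both $D_1$ and $D_2$.

Let $Y$ be the disjoint union of $F$ and a copy of the $Y$-part of $D$, with $g_1$ and $g_2$ both acting as the obvious map. Let $Z$ consist of
\begin{itemize}
\item the \emph{diagonal} points $(z, z, \kind z)$, for $z$ in $D_2$,
\item the points $(z_1, z_2, \kappa)$, where $z_j$ is in $D_j$, we have $\chi(z_1) = \chi(z_2)$, and $\kappa$ is a $\delta$-kind at $v$ with $\kappa \geq \kind z_1$ and $\kappa \geq \kind z_2$.
\end{itemize}
The third entry is the kind of the point, and $g_1, g_2$ select the first two entries. Let $G$ be the induced model. Clearly $\chi g_1 = \chi g_2$, so it remains to show that $g_1$ and $g_2$ are covers.

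For (C1), a point not at $v$ has a diagonal preimage. A point $z$ at $v$ has the preimage $(z, z[i], \kind z)$, for any $i$ in its span.

For (C2), let $y'$ have image $y$ and let $(y, z, w)$ be a triple of $D_j$. If neither $z$ nor $w$ is at $v$, use the diagonal preimages. If $(z, w)$ is compulsory, use any preimages of the same kinds. Otherwise, by \eqref{same-node}, we have $j = 1$, and $z$ and $w$ are both at $v$ with different spans. Choose $i$ in the span of $z$ but not that of $w$, and $i'$ in the span of $w$ but not that of $z$. The pair $(z[i], w[i'])$ is compulsory, so
\[\bigl(y',\ (z, z[i], \kind z),\ (w, w[i'], \kind w)\bigr)\]
is a triple of $G$.

For (C3), let $z' = (z_1, z_2, \kappa)$, let $(y, z_j, w)$ be a triple of $D_j$ and put $\mu = \kind w$. Let $y'$ be the copy of $y$, which is not an anchor. If $(\kappa, \mu)$ is compulsory, take any preimage of $w$ of kind $\mu$. So assume it is not compulsory.

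If $z'$ is diagonal, then $(\kappa, \mu)$ is admissible. By \eqref{same-node}, the point $w$ is at the same node as $z'$, so we can take its diagonal preimage.

If $z'$ is at $v$, then \eqref{same-node} and Lemma~\ref{kinds}(ii) show that $\mu^\kappa$ is a $\delta$-kind at $v$ whose span differs from that of $\kappa$. In particular $w$ is under $v$. Choose $i$ in the span of $\mu^\kappa$ but not that of $\kappa$. Let $w'$ be the point of kind $\mu^\kappa$ with $g_j(w') = w$ and $g_{3-j}(w') = w[i]$. The image of $(y', z', w')$ under $g_j$ is the given triple. Its other image is $(y, z_{3-j}, w[i])$. Since $\kind z_{3-j} \leq \kappa$ and $i$ is outside the span of $\kappa$, the pair $(z_{3-j}, w[i])$ is compulsory. So this image is also a triple, and $(y', z', w')$ is as required.
\end{proof}

\begin{definition}
A sequence $D_0 \leftarrow D_1 \leftarrow \cdots$ of covers of $\delta$-models is \defn{$\delta$-generic} if, for every $m$ and every cover $g \colon G \to D_m$ by a $\delta$-model, there are $l \geq m$ and a cover $h \colon D_l \to G$ such that $gh$ is the composite map $D_l \to D_m$ of the sequence.
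\end{definition}

Any $\delta$-model is the first term of a $\delta$-generic sequence. Indeed, each model has only countably many covers up to isomorphism, so we can schedule each pair $(m, g)$ for attention at some stage $l \geq m$. At that stage we obtain $D_{l+1}$ by applying Proposition~\ref{amalgamation} to $g$ and $D_l \to D_m$.

The \defn{limit} of the sequence is the frame whose points are the compatible sequences of points of the $D_m$. Three such sequences form a triple when they do so at every stage. The projections $\varphi_m$ from the limit to $D_m$ are bounded morphisms, since points and triples can be lifted one stage at a time. We call the sequence a \defn{$\delta$-presentation} of its limit.

\begin{definition}
A colouring $\xi$ of the limit is \defn{continuous} if it factors through some $\varphi_m$. A coloured $\delta$-model $(D, \chi)$ is a \defn{chart} of $\xi$ if $\xi = \chi f \varphi_m$ for some $m$ and some cover $f \colon D_m \to D$.
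\end{definition}

\begin{lemma}\label{charts}
If $(D, \chi)$ is a chart of $\xi$, then the charts of $\xi$ are exactly the coloured $\delta$-models that are $\delta$-linked to $(D, \chi)$.
\end{lemma}

\begin{proof}
Two charts are linked through $D_m$ for any large enough $m$, because $\varphi_m$ is surjective. Conversely, let $\xi = \chi f \varphi_m$ and let $(D, \chi)$ be linked to $(D', \chi')$ by $g \colon G \to D$ and $g' \colon G \to D'$. Amalgamating $f$ with $g$ and using genericity, we find a cover $h \colon D_l \to G$ with $g h \varphi_l = f \varphi_m$. Then $\xi = \chi g h \varphi_l = \chi' g' h \varphi_l$.
\end{proof}

Thus all charts of $\xi$ have the same frozen nodes, and we call these the frozen nodes of $\xi$. By Proposition~\ref{absorption}, deleting the points at a frozen node turns a chart of $\xi$ into another chart of $\xi$.

We also need to change presentations. Let $e = \{u, v\} \in E$ and let $\lambda$ be a transposition of $[n]$. To \defn{twist} a model by $(e, \lambda)$, rename each anchor $(e, i)$ as $(e, \lambda(i))$, and replace $\pi_e$ by $\lambda \pi_e$ in every left kind at $u$ or $v$. This preserves the order on kinds and respects the sets $H(y)$. So twisting is an involution taking models to models and covers to covers. It changes the parities at $u$ and $v$ only, and on the underlying frames it is just a renaming of points. Hence twisting every term of a $\delta$-presentation gives a $\delta'$-presentation of the same frame, where $\delta'$ differs from $\delta$ exactly at $u$ and $v$. The continuous colourings are unchanged.

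\begin{lemma}\label{twist}
Let $(D, \chi)$ be a chart of $\xi$ with no points at either node of $e \in E$. Then for some transposition $\lambda$, it is still a chart of $\xi$ after the presentation is twisted by $(e, \lambda)$.
\end{lemma}

\begin{proof}
As $n > c$, two anchors $(e, i)$ and $(e, j)$ have the same colour. Let $\lambda$ exchange $i$ and $j$. The sets $H((e, i))$ and $H((e, j))$ differ only in pairs at the nodes of $e$, so these anchors form triples with the same pairs of points of $D$. Therefore twisting leaves $(D, \chi)$ unchanged.
\end{proof}

We can now define our two frames. Let $D^-$ be the model with $Y = F$ and with $Z$ consisting of one point at each leaf. Form $D^+$ from $D^-$ by adding a point $w_b$ of each right kind $b$ and, for each $v \in V$, a point $z_v$ of the left kind at $v$ whose permutations are all the identity. Since $Y = F$, the triples of both models are determined.

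Let $\delta_0 \colon V \to \mathbb{Z}_2$ take the value $1$ at the empty word and $0$ elsewhere. Fix
\begin{itemize}
\item $X$, the limit of a $\delta_0$-generic sequence starting at $D^-$,
\item $X'$, the limit of a $0$-generic sequence starting at $D^+$.
\end{itemize}
A presentation of $X$ or $X'$ will mean one obtained from these by finitely many twists.

\begin{definition}
Continuous colourings $\xi$ of $X$ and $\xi'$ of $X'$ \defn{match} if there are a $\delta$-presentation of $X$, a $\delta'$-presentation of $X'$ and a node $v$ such that $\delta$ and $\delta'$ differ exactly at $v$, and $\xi$ and $\xi'$ have a common chart in which $v$ is frozen.
\end{definition}

\begin{proposition}\label{matching}
Let $\theta \colon P \to P$.
\begin{enumerate}[(i)]
\item Constant colourings with the same value match.
\item If $\xi$ matches $\xi'$, then $\theta\xi$ matches $\theta\xi'$.
\item If $\eta$ is a continuous colouring of $X$ and $\theta\eta$ matches $\xi'$, then $\eta$ matches some $\eta'$ with $\theta\eta' = \xi'$. The same holds with $X$ and $X'$ interchanged.
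\end{enumerate}
\end{proposition}

\begin{proof}
For a constant colouring, every node of $V$ is frozen. Deleting the points at these nodes from $D^+$, one node at a time, shows that $D^-$ is a common chart. This proves (i), and (ii) follows from Lemma~\ref{frozen}.

For (iii), let $\delta$, $\delta'$, $v$ and the chart $(D, \chi)$ witness that $\theta\eta$ matches $\xi'$. Choose a frozen node $u$ of $\eta$ and a chart $(D^*, \chi^*)$ of $\eta$ with no points at $u$. The node $u$ is frozen for $\theta\eta$, hence in $(D, \chi)$, and hence for $\xi'$. Applying Proposition~\ref{absorption} for both $\delta$ and $\delta'$, we may assume that the common chart $D$ has no points at $u$ or $v$.

If $u \neq v$, use Lemma~\ref{twist} with $e = \{u, v\}$ to change the presentation of $X'$. So in either case we may assume that $\delta$ and $\delta'$ differ exactly at $u$, and that $(D, \chi)$ is still a chart of $\xi'$.

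Both $(D, \chi)$ and $(D^*, \theta\chi^*)$ are charts of $\theta\eta$, so they are $\delta$-linked through some $G$. By Lemma~\ref{deletion} they are also linked through $G - u$. The $\delta$-models $D$, $D^*$ and $G - u$ have no points at $u$, so they are $\delta'$-models. By Lemma~\ref{charts}, it follows that $(D^*, \theta\chi^*)$ is a chart of $\xi'$. Write $\xi' = \theta\chi^* f \varphi_m$ accordingly and put $\eta' = \chi^* f \varphi_m$. Then $\theta\eta' = \xi'$, and $(D^*, \chi^*)$ is a common chart of $\eta$ and $\eta'$ in which $u$ is frozen.

The argument is symmetric in $X$ and $X'$.
\end{proof}

\section{From Frames to Relation Algebras}

Our next task is to associate an algebra with each frame, so that representability detects the difference in parity between $X$ and $X'$. The number of atoms carrying any one point of the frame must be independent of $k$, for otherwise $k$ elements of the algebra could define too many colours.

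The \defn{roles} are three new symbols $s_0, s_1, s_2$ and the anchors other than $r$. The \defn{witness states} are a symbol $\bot$ and the critical pairs $((v, \pi), b)$ in which $(v, \pi)$ is a $\delta_0$-kind. We abbreviate such a pair to $(\pi, b)$. A \defn{state} is a role or a witness state. Note that the same states, defined from $\delta_0$, are used for every frame.

\begin{definition}
The \defn{labels} of a frame $W = (Y, Z, C)$ are
\begin{itemize}
\item the identity label $1'$,
\item the \defn{neutral} labels $\lab{n}_{ij}$, for $i, j \in \{0, 1\}$,
\item the labels $\lab{r}(y)$, for $y \in Y$ of sort $\{r\}$,
\item the \defn{spokes} $\lab{p}(x)$ and $\lab{q}(x)$, for $x$ a role or a point of $Z$,
\item the \defn{inner} labels $\lab{o}$, $\lab{e}$, $\lab{h}(\sigma)$, $\alpha(z)$, $\beta(z)$ and $\gamma(y)$, for $\sigma$ a state, $z \in Z$ and $y \in Y$,
\end{itemize}
and their converses. The labels $1'$, $\lab{n}_{ij}$, $\lab{r}(y)$, $\lab{o}$ and $\lab{e}$ are self-converse. Each of the others has a new formal converse. Converses of inner labels are also called inner.
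\end{definition}

We put labels on directed edges, always giving the reversed edge the converse label. When we speak of the head or tail of an edge, we use the direction in which its label is listed above. The following table prescribes a form of label for certain ordered pairs of states.
\[
\begin{array}{lll}
\text{tail} & \text{head} & \text{label}\\ \hline
s_1 & \tau_b & \gamma(y),\ y \text{ of the sort of } \tau_b\\
s_1 & \text{any witness state} & \alpha(\cdot)\\
\tau_b & \text{any witness state not of the form } (\pi, b) & \beta(\cdot)\\
s_2 & (e, i) & \gamma(y),\ y \text{ of the sort of } (e, i)\\
s_2 & (\pi, (v, *)) & \alpha(\cdot)\\
s_2 & (\pi, (v, e, i, a)) & \gamma(\cdot)\\
(e, i) & (\pi, (v, e, i, a)) & \lab{e}\\
(\pi, (v, *)) & (\pi', (v, e, i, a)), \text{ where } \pi_e(a) \neq i & \beta(\cdot)
\end{array}
\]
No pair of states occurs twice, even in opposite orders.

\begin{definition}\label{consistent}
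The \defn{consistent} triangles of labels are as follows. A triangle with an edge labelled $1'$ is consistent when the two edges from the ends of that edge to the third vertex have the same label. A triangle without $1'$ is consistent when it has one of the forms (T1)--(T4).
\begin{enumerate}
\item[(T1)] It has a neutral label. We exclude the triangles in which one edge is labelled $\lab{n}_{ij}$ and the other two are
\begin{itemize}
\item $\lab{p}$-spokes with a common tail, if $i = 0$,
\item $\lab{q}$-spokes with a common tail, if $i = 1$,
\item spokes $\lab{p}(s_j)$ and $\lab{q}(s_j)$ with a common head.
\end{itemize}
\item[(T2)] It has spokes $\lab{p}(x)$ and $\lab{q}(x')$ with a common head, whose tails are joined by $\lab{r}(y)$. Either $x = x'$ is a role or $(y, x, x') \in C$.
\item[(T3)] It has two $\lab{p}$-spokes or two $\lab{q}$-spokes with a common tail, whose heads are joined by an inner edge. Writing $x$ and $x'$ for the arguments of the spokes leading to the tail and the head of the inner edge, we require:
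\begin{itemize}
\item if the inner label is $\lab{h}(\sigma)$, then $x = s_0$, and $x' = \sigma$ if $\sigma$ is a role, while $x' \in Z$ if $\sigma$ is a witness state;
\item if it is $\alpha(z)$ and the spokes are $\lab{p}$-spokes, then $x' = z$;
\item if it is $\beta(z)$ and the spokes are $\lab{q}$-spokes, then $x' = z$.
\end{itemize}
\item[(T4)] It has three inner labels, and all of the following hold.
\begin{enumerate}[(a)]
\item If an edge is labelled $\lab{h}(s_1)$, then the other edge leaving its tail has a label of the form $\lab{h}(\sigma)$.
\item If $u \to u'$ is labelled $\lab{h}(\sigma)$ and $u \to u''$ is labelled $\lab{h}(\sigma')$, and $(\sigma, \sigma')$ is in the table, then the label of $u' \to u''$ has the prescribed form.
\item If the labels are $\gamma(y)$, $\alpha(z)$ and $\beta(w)$, in any directions, then $(y, z, w) \in C$.
\item If the labels are $\lab{e}$, $\gamma(y)$ and $\gamma(y')$, in any directions, then $y = y'$.
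\end{enumerate}
\end{enumerate}
The \defn{complex algebra} $\Cm(W)$ is the Boolean algebra of all sets of labels, with identity $\{1'\}$ and elementwise converse. A label $\ell$ belongs to $A \mathbin{;} B$ when some consistent triangle has a label from $A$ on $u \to u'$, a label from $B$ on $u' \to u''$ and $\ell$ on $u \to u''$.
\end{definition}

\begin{lemma}\label{embedding}
A bounded morphism $f \colon W' \to W$ acts on labels by acting on the points they carry. Taking inverse images under this action is an embedding of $\Cm(W)$ into $\Cm(W')$.
\end{lemma}

\begin{proof}
The action is surjective, commutes with converse and sends only $1'$ to $1'$. Consider triangles of a fixed shape, meaning that everything is specified except the points carried by the labels. By inspection of Definition~\ref{consistent}, either none is consistent, or consistency amounts to conditions on sorts together with at most one further condition. That condition says either that two of the points are equal or that the three points form a triple.

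Hence $f$ preserves consistency. Moreover, given a consistent triangle for $W$ and a preimage of one of its labels, we can choose preimages of the other two to obtain a consistent triangle for $W'$. For a triple we use the lifting property, and otherwise we use surjectivity, choosing equal preimages for equal points. So inverse images preserve composition.
\end{proof}

\begin{proposition}\label{nonrepresentable}
The algebra $\Cm(D^+)$ is not representable.
\end{proposition}

\begin{proof}
Suppose it is. As the algebra is finite, a representation gives each pair in its unit a unique label. All triangles are then consistent, and every consistent way of completing an edge to a triangle is realised by some vertex.

Take an edge $u_{s_0} \to u_{s_1}$ labelled $\lab{h}(s_1)$. By (T3), there is a vertex $x$ sending spokes $\lab{p}(s_0), \lab{p}(s_1)$ to its ends, and a vertex $x'$ sending $\lab{q}(s_0), \lab{q}(s_1)$. Then $x \neq x'$, and (T1) excludes all four neutral labels between them. So by (T2) they are joined by $\lab{r}(r)$, since $r$ is the only point of its sort in $D^+$.

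By (T2) again, for each remaining role $\rho$ there is a vertex $u_\rho$ receiving $\lab{p}(\rho)$ from $x$ and $\lab{q}(\rho)$ from $x'$. For each $v \in V$ and right kind $b$ at $v$, we have $(r, z_v, w_b) \in C$, so there is also a vertex $u_b$ receiving $\lab{p}(z_v)$ and $\lab{q}(w_b)$. All the vertices $u_\rho$ and $u_b$ are distinct, and by (T1) and (T3) the edges between them are inner. By (T4)(a), the edge from $u_{s_0}$ to each of the others has a label $\lab{h}(\sigma)$, and we call $\sigma$ the state of that vertex. By (T3), the state of $u_\rho$ is $\rho$ and that of $u_b$ is a witness state. By (T4)(b), the labels obey the table. By (T3), any $\alpha$-edge with head $u_b$ carries $z_v$, and any $\beta$-edge with head $u_b$ carries $w_b$.

If the state of $u_b$ were not of the form $(\pi, b)$, the triangle $u_{s_1}, u_{\tau_b}, u_b$ would have labels $\gamma(\tau_b)$, $\alpha(z_v)$ and $\beta(w_b)$. This contradicts (T4)(c), as $(\tau_b, z_v, w_b) \notin C$. So the state of $u_b$ does have that form. In particular $u_{(v, *)}$ has a state $(\pi^v, (v, *))$, where $(v, \pi^v)$ has parity $\delta_0(v)$.

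For $e \in E$, define $f_e \colon [n] \to [n]$ by letting $\gamma((e, f_e(i)))$ be the label of $u_{s_2} \to u_{(e, i)}$. Let $v \in e$ and $i \in [n]$, and put $a = f_e(i)$ and $b = (v, e, i, a)$. By (T4)(d), the label of $u_{s_2} \to u_b$ is $\gamma((e, a))$. If $\pi^v_e(a) \neq i$, then the other two labels in the triangle $u_{s_2}, u_{(v, *)}, u_b$ are $\alpha(z_v)$ and $\beta(w_b)$. But $((e, a), z_v, w_b) \notin C$, because the permutations in the kind of $z_v$ are identities. Hence $\pi^v_e(f_e(i)) = i$ for all $i$.

We conclude that $\pi^v_e = f_e^{-1}$ for both nodes $v$ of $e$. So each $e \in E$ contributes twice to the sum of the parities of the $(v, \pi^v)$, and this sum is $0$. But the sum is also $\sum_{v \in V} \delta_0(v) = 1$, a contradiction.
\end{proof}

\begin{proposition}\label{representable}
The algebra $\Cm(X)$ is representable.
\end{proposition}

\begin{proof}
We use the original $\delta_0$-presentation of $X$ and identify each anchor with the corresponding constant sequence. Along a sequence in $Z$ the kinds are nondecreasing, so they are eventually equal to some $\delta_0$-kind. Call this the kind of the point. By Lemma~\ref{kinds}(i), for every anchor $y$,
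\begin{equation}\label{anchors}
(y, z, w) \in C \iff (\kind z, \kind w) \in H(y).
\end{equation}

A \emph{network} is a labelled complete directed graph in which $1'$ occurs exactly on the loops and all triangles are consistent. For vertices $x$ and $x'$, the \emph{clique} $K(x, x')$ is the set of vertices receiving a $\lab{p}$-spoke from $x$ and a $\lab{q}$-spoke from $x'$. By (T1) and (T3), edges between distinct members of a clique are inner. A clique is \emph{active} if it contains an edge labelled $\lab{h}(s_1)$.

\emph{Honest cliques.} Suppose $x$ and $x'$ are joined by $\lab{r}(r)$. Using (T2), we give each member of $K(x, x')$ a state. If its spokes are $\lab{p}(\rho), \lab{q}(\rho)$ for a role $\rho$, its state is $\rho$. If they are $\lab{p}(z), \lab{q}(w)$, then by \eqref{anchors} the pair $(\kind z, \kind w)$ is compulsory or critical. The state is $\bot$ in the first case and this pair in the second.

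We call such a clique \emph{honest} if it has a member $u_0$ of state $s_0$ for which its edges are labelled as follows.
\begin{itemize}
\item The edge from $u_0$ to any other member, of state $\sigma$, is labelled $\lab{h}(\sigma)$.
\item An edge whose pair of states is in the table has the prescribed form of label. An $\alpha$-edge carries the point on the $\lab{p}$-spoke to its head, and a $\beta$-edge carries the point on the $\lab{q}$-spoke to its head. A $\gamma$-edge carries the anchor $\tau_b$ or $(e, i)$ named in the state of its head.
\item All remaining pairs of distinct members are joined by $\lab{o}$.
\end{itemize}

These rules never create an inconsistent triangle. Condition (T3) is immediate, as are (T4)(a) and (b), since the $\lab{h}$-edges are exactly the edges leaving $u_0$. In (T4)(d), both $\gamma$-edges carry the anchor $(e, i)$ belonging to the $\lab{e}$-edge. For (T4)(c), consider the $\beta$-edge of the triangle.

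If its tail has state $\tau_b$, then the third vertex has state $s_1$. The points carried are $\tau_b, z, w$, where $\lab{p}(z), \lab{q}(w)$ are the spokes to the head. The state of the head is not of the form $(\pi, b)$, so these points form a triple by \eqref{anchors}.

Otherwise the tail has a state $(\pi, (v, *))$ and the head has a state $(\pi', (v, e, i, a))$, with $\pi_e(a) \neq i$. The tail lies on no $\gamma$-edge, so the $\alpha$-edge ends at the tail and the $\gamma$-edge ends at the head. The points carried are $(e, i)$, a point of kind $(v, \pi)$ and a point of kind $(v, e, i, a)$. Again they form a triple by \eqref{anchors}.

\emph{Adding a vertex.} Call a network \emph{good} if all its active cliques are honest. Let $x$ and $x'$ be vertices, possibly equal, of a good network. Join a new vertex $m$ to them by nonidentity labels making the triangle $x, x', m$ consistent. We show how to label the other edges at $m$ so that the result is a good network.

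For each old vertex $u \notin \{x, x'\}$, give the edge between $u$ and $m$ a neutral label that is consistent in both triangles $u, m, x$ and $u, m, x'$, if there is one. Each of these triangles excludes at most one row or one column of the array $(\lab{n}_{ij})$. So, after interchanging $x$ and $x'$ if necessary, only two cases remain.
\begin{enumerate}[(1)]
\item Both rows are excluded. This happens exactly when $m$ and $u$ belong to $K(x, x')$. If this clique was already active, label the edge by the rules for honest cliques, keeping the same $u_0$. Otherwise label it $\lab{o}$.
\item Both columns are excluded. Then $m$ and $u$ send $\lab{p}(s_0)$ and $\lab{q}(s_0)$ to $x$, in some order, and they send $\lab{p}(s_1)$ and $\lab{q}(s_1)$ to $x'$, in some order. Label the edge $\lab{r}(r)$.
\end{enumerate}
The triangles $u, m, x$ and $u, m, x'$ are consistent, by (T3) in case (1) and by (T2) in case (2). The two cases cannot occur for the same $m$, since the spokes at $m$ point inwards in the first and outwards in the second.

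Now consider a triangle $m, u, u'$ with distinct $u, u' \notin \{x, x'\}$. Neither of its edges at $m$ is a spoke, so if it has a neutral label it is consistent. If $u$ and $u'$ both fall under case (2), they send identically labelled spokes to $x$, which forces the edge between them to be neutral. If both fall under case (1), then either the triangle is labelled by the rules for honest cliques, or it has two labels $\lab{o}$ and an inner label other than $\lab{h}(s_1)$ or its converse. In every case it is consistent. So we have a network.

The only new spokes join $m$ to $x$ or $x'$. Hence an old clique can gain $m$ only if it is $K(x, x')$ or $K(x', x)$, and by case (1) it then stays honest or stays inactive. A new clique $K(m, u)$ or $K(u, m)$ is contained in $\{x, x'\}$. If it is active, say with $x \to x'$ labelled $\lab{h}(s_1)$, then (T3) shows that $u$ falls under case (2). So $m$ and $u$ are joined by $\lab{r}(r)$, and the clique is honest with $u_0 = x$. Thus the new network is good.

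\emph{The representation.} The union of a chain of good networks is good, because the member $u_0$ of an active honest clique is determined as the tail of any $\lab{h}(s_1)$-edge. Starting from a single vertex, we may therefore add vertices transfinitely until every consistent completion of every edge to a triangle is realised. (A completion using $1'$ is realised by an end of the edge.) Every label occurs in the resulting network, as we see by completing a loop. Sending each set of labels to the set of edges bearing those labels is then a representation of $\Cm(X)$.
\end{proof}

\section{Failure of Finite-Variable Axiomatisability}

It remains to translate matching colourings into a back-and-forth argument for the algebras.

\begin{theorem}\label{main}
For every finite $k$ there are countable, locally finite, integral relation algebras $\algebra{A}$ and $\algebra{B}$ such that $\algebra{A} \equiv^k \algebra{B}$, the algebra $\algebra{A}$ is representable and the algebra $\algebra{B}$ is not.
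\end{theorem}

\begin{proof}
We may assume $k \geq 3$ and use the frames $X$ and $X'$ constructed for $k$. By Lemma~\ref{embedding}, the complex algebras of the terms of the presentation of $X$ embed as an increasing chain of finite subalgebras of $\Cm(X)$. Let $\algebra{A}$ be their union, and define $\algebra{B} \subseteq \Cm(X')$ in the same way. Both algebras are countable and locally finite, and in both $1'$ is an atom. Proposition~\ref{representable} shows that $\algebra{A}$ is representable. Since $\Cm(D^+)$ embeds in $\algebra{B}$, Proposition~\ref{nonrepresentable} shows that $\algebra{B}$ is not.

Each point of $Z$ is carried by eight labels, namely those of the forms $\lab{p}$, $\lab{q}$, $\alpha$, $\beta$ and their converses. Each point of $Y$ is carried by at most three. Take the set of colours to be
\[P = \{0, 1\}^{k \times 8}.\]
A $k$-tuple $\bar a$ from $\algebra{A}$ defines a continuous colouring $\xi_{\bar a}$ of $X$. Row $i$ of the colour of a point records, in a fixed order, which of the labels carrying that point belong to $a_i$, and unused entries are $0$. The tuple is determined by this colouring together with the \emph{point-free part} of each $a_i$, by which we mean the set of its labels that carry no point. Conversely, any continuous colouring with $0$ in the unused entries, together with any point-free parts, arises from a tuple. The same applies to $\algebra{B}$ and $X'$.

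Say that $k$-tuples $\bar a$ from $\algebra{A}$ and $\bar b$ from $\algebra{B}$ \emph{correspond} if $\xi_{\bar a}$ matches $\xi_{\bar b}$ and, for each $i$, the elements $a_i$ and $b_i$ have the same point-free part. By Proposition~\ref{matching}(i), the two tuples of zeros correspond.

Let $\bar a$ and $\bar b$ correspond, and let $(D, \chi)$ be a common chart of their colourings. Then both tuples are inverse images, under bounded morphisms, of a single tuple from $\Cm(D)$. By Lemma~\ref{embedding}, they satisfy the same atomic formulas.

Now let $\bar a^*$ be obtained from $\bar a$ by changing the $i$th entry, and let $\theta \colon P \to P$ set row $i$ to zero. By Proposition~\ref{matching}(ii), the colouring $\theta\xi_{\bar a^*} = \theta\xi_{\bar a}$ matches $\theta\xi_{\bar b}$. By part (iii), the colouring $\xi_{\bar a^*}$ matches some $\eta'$ with $\theta\eta' = \theta\xi_{\bar b}$. As $\eta'$ and $\xi_{\bar a^*}$ have a common chart, $\eta'$ has $0$ in the unused entries. So $\eta'$, together with the point-free parts of $\bar a^*$, defines a tuple $\bar b^*$ from $\algebra{B}$. This tuple corresponds to $\bar a^*$ and agrees with $\bar b$ outside the $i$th entry. In the same way, a change to one entry of $\bar b$ can be answered by a change to that entry of $\bar a$.

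By induction on formulas, corresponding tuples satisfy the same $k$-variable formulas. We have dealt with atomic formulas and quantifiers, and the steps for negation and for arbitrary conjunctions and disjunctions are immediate. Hence $\algebra{A} \equiv^k \algebra{B}$. Finally, $\algebra{A}$ is a relation algebra because it is representable, and so $\algebra{B}$ is one too, because Tarski's axioms use only three variables.
\end{proof}

\begin{corollary}\label{corollary}
No set of first-order sentences using only finitely many variables axiomatises $\RRA$. The same holds for every subclass of $\RRA$ that contains the countable, locally finite, integral members of $\RRA$, and it remains true if infinite conjunctions and disjunctions are allowed.
\end{corollary}

\begin{proof}
Any set of $k$-variable sentences valid in such a class holds in the algebra $\algebra{A}$ of Theorem~\ref{main}. It therefore holds in $\algebra{B}$, which is outside the class.
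\end{proof}

A sentence of quantifier depth $k$ can be rewritten using $k$ variables. So Corollary~\ref{corollary} contains the theorem of Egrot and Hirsch \cite{EH1}, as well as those of Monk \cite{Monk} and J\'onsson \cite{Jonsson}.

\begin{thebibliography}{99}

\bibitem{CFI}
J.-Y. Cai, M. F\"urer and N. Immerman, \emph{An optimal lower bound on the number of variables for graph identification}, Combinatorica \textbf{12} (1992), 389--410.

\bibitem{EH1}
R. Egrot and R. Hirsch, \emph{First-order axiomatisations of representable relation algebras need formulas of unbounded quantifier depth}, arXiv:2008.01329.

\bibitem{EH2}
R. Egrot and R. Hirsch, \emph{A corrected strategy for proving no finite variable axiomatisation exists for RRA}, arXiv:2109.01357.

\bibitem{EH3}
R. Egrot and R. Hirsch, \emph{Seurat games on Stockmeyer graphs}, arXiv:2008.01327.

\bibitem{Hirsch}
R. Hirsch, \emph{Completely representable relation algebras}, Bull. IGPL \textbf{3} (1995), 77--91.

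\bibitem{HH}
R. Hirsch and I. Hodkinson, \emph{Relation algebras by games}, Studies in Logic and the Foundations of Mathematics, vol.~147, North-Holland, 2002.

\bibitem{HJM}
R. Hirsch, M. Jackson and Sz. Mikul\'as, \emph{The algebra of functions with antidomain and range}, J. Pure Appl. Algebra \textbf{220} (2016), 2214--2239.

\bibitem{IS}
T. Irwin and S. Solecki, \emph{Projective Fra\"iss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3077--3096.

\bibitem{JS}
M. Jackson and T. Stokes, \emph{Partial maps with domain and range: extending Schein's representation}, Comm. Algebra \textbf{37} (2009), 2845--2870.

\bibitem{Jonsson}
B. J\'onsson, \emph{The theory of binary relations}, Algebraic logic (Budapest, 1988), Colloq. Math. Soc. J\'anos Bolyai, vol.~54, North-Holland, 1991, pp.~245--292.

\bibitem{Kubis}
W. Kubi\'s, \emph{Fra\"iss\'e sequences: category-theoretic approach to universal homogeneous structures}, Ann. Pure Appl. Logic \textbf{165} (2014), 1755--1811.

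\bibitem{MM}
B. McLean and Sz. Mikul\'as, \emph{The finite representation property for composition, intersection, domain and range}, Internat. J. Algebra Comput. \textbf{26} (2016), 1199--1216.

\bibitem{Monk}
J. D. Monk, \emph{On representable relation algebras}, Michigan Math. J. \textbf{11} (1964), 207--210.

\bibitem{Tarski}
A. Tarski, \emph{Contributions to the theory of models. III}, Indag. Math. \textbf{17} (1955), 56--64.

\end{thebibliography}

\end{document}
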